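\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{result}[thm]{Result}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Circular law for block band matrices by row exposure]{Circular law for random block band matrices by row exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jain, Jana, Luh and O'Rourke that periodic block band matrices of sublinear bandwidth obey the circular law. The proof applies to every complex entry distribution with mean zero and unit variance, discrete or not, and to bandwidths down to $n^{2/3}\log^2 n$. It uses no Hermitization, no resolvents and no least singular value bound. Instead, we reveal the rows one at a time and follow the conditional second moment of the characteristic polynomial. The main point is that, because the determinant is alternating, a row rarely decreases this quantity by much while many rows of its block remain hidden.
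\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $A$ with eigenvalues $\lambda_1(A),\dots,\lambda_n(A)$, write
\[ \mu_A := \frac1n\sum_{i=1}^n \delta_{\lambda_i(A)} \]
for its empirical spectral measure, and let $\mu_{\mathrm{circ}}$ be normalized area measure on the unit disk. Suppose the entries of $A$ are independent and identically distributed (iid) with mean zero and unit variance. The circular law says that $\mu_{A/\sqrt n}$ then converges to $\mu_{\mathrm{circ}}$. In this generality it is due to Tao and Vu \cite{TVK}, after work of Girko \cite{Girko}, Bai \cite{Bai} and many others; the history is told in \cite{BC}. Dense matrices with a variance profile were treated in \cite{CHNR}.

These proofs express $\log|\det(A-zI)|$ through singular values, and their main difficulty is to control the small ones. The difficulty grows for band matrices, in which a row has only $o(n)$ random entries. In this paper we show that, for block band matrices, it is easier to work with the determinant itself.

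\subsection{The model and result}

The following model was introduced in \cite{JJLO}. We write $[n]:=\{1,\dots,n\}$.

\begin{dfn}[Periodic block band matrix]\label{dfn:model}
Let $n=mb$, where $b=b_n$ and $m\geq 3$ are integers. Cut $[n]$ into consecutive intervals $I_1,\dots,I_m$ of length $b$, called \emph{blocks} and indexed modulo $m$. For $i\in I_\ell$ put
\[ N(i):=I_{\ell-1}\cup I_\ell\cup I_{\ell+1}. \]
Let $\xi_{ij}$ be iid copies of a complex random variable $\xi$. The \emph{normalized periodic block band matrix with atom variable $\xi$ and bandwidth $b$} is the $n\times n$ matrix $X$ with rows
\[ x_i:=\sigma\sum_{j\in N(i)}\xi_{ij}e_j,\qquad \sigma:=(3b)^{-1/2}, \]
where $e_1,\dots,e_n$ is the standard basis of $\C^n$.
\end{dfn}

Jain, Jana, Luh and O'Rourke \cite[Theorem 1.4]{JJLO} proved that $\mu_X\to\mu_{\mathrm{circ}}$ in probability if $\xi$ has mean zero, unit variance and a finite moment of order $4+\epsilon$, and $cn\geq b_n\geq n^{32/33}\log n$ for a suitable constant $c>0$. The theorem we prove contains theirs, with $c=1/3$.

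\begin{thm}[Circular law for block band matrices]\label{thm:main}
Let $X$ be as in Definition \ref{dfn:model}, with $\E\xi=0$, $\E|\xi|^2=1$ and $n/3\geq b_n\geq n^{2/3}\log^2 n$. Then $\mu_X$ converges weakly in probability to $\mu_{\mathrm{circ}}$ as $n\to\infty$.
\end{thm}

The proof quotes no result from random matrix theory. Apart from textbook facts, its only outside ingredient is Kleitman's form of the Littlewood--Offord lemma (Result \ref{res:kleitman}). In particular, the circular law for iid matrices is not an input; iid matrices are the case $m=3$.

We comment on the earlier proofs. The argument of \cite{JJLO} combines a lower bound on the least singular value of $X-zI$, a polynomial rate of convergence for a Stieltjes transform, and a comparison with the Ginibre ensemble. Tikhomirov \cite{Tik} and Han \cite{Han1} extended this approach to other variance profiles, for entries with a density. Using transfer operators, Han \cite{Han2} reached much smaller bandwidths than ours under stronger assumptions on $\xi$. He allows any $b_n\to\infty$ if $\xi$ has a bounded density and a finite third moment, and $b_n/\log n\to\infty$ if $\xi$ is real and subgaussian. His proof takes singular value estimates at large bandwidth as an input.

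The closest work is that of Han and Song \cite{HS}, and the strategy of comparing $|\det(X-zI)|^2$ with its expectation, which is a permanent, appears there. They treat all doubly stochastic profiles with vanishing entries, under a Dini condition on the concentration function of $\xi$. This condition excludes every law with an atom, so their theorem does not contain that of \cite{JJLO}. They make the comparison by smoothing the entries, bounding the fourth moment of the determinant, combining the Paley--Zygmund inequality with a concentration estimate, and then undoing the smoothing. For the block model, we replace these steps by a martingale argument that involves only second moments and tolerates atoms.

Row exposure is itself a classical method. Sah, Sahasrabudhe and Sawhney \cite{SSS} proved the sparse circular law by adding rows and columns and following a truncated product of singular values. Tao and Vu \cite{TVper} bounded random permanents from below by following large minors, and Chen \cite{Chen} did so by following a sum of squared minors relative to its conditional mean growth. The sources of individual steps are given where those steps occur.

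\subsection{Notation and overview}\label{sec:notation}

The assumptions of Theorem \ref{thm:main} are in force throughout, $z\in\C$ is fixed, and $n$ is large. Constants denoted by $C$, and those implicit in $O(\cdot)$, may depend on $z$ and on the law of $\xi$. We write $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_\infty$ for the maximum norm. Inner products are linear in the first argument. For $N\subset[n]$, the space $\C^N$ consists of the vectors supported in $N$.

Let $X_z:=X-zI$, with rows $a_i:=x_i-ze_i$. Let $\E_t$ and $\Pb_t$ denote expectation and probability given the first $t$ rows. Our object of study is the martingale
\[ Z_t:=\E_t|\det X_z|^2,\qquad 0\leq t\leq n, \]
which runs from $Z_0=\E|\det X_z|^2$ to $Z_n=|\det X_z|^2$.

The constant $1$ and the variables $\xi_{ij}$ are orthonormal. Hence every linear map $\Lambda$ from $\C^n$ to a Hilbert space satisfies
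\begin{equation}\label{eq:row}
\E\|\Lambda(a_i)\|^2=\sum_{j\in N(i)}w_{ij}\|\Lambda(e_j)\|^2,
\qquad w_{ij}:=\sigma^2\mathbf 1_{\{j\in N(i)\}}+|z|^2\mathbf 1_{\{j=i\}}.
\end{equation}
Note that $\sum_j w_{ij}=K:=1+|z|^2$, and that $w_{ij}\geq\sigma^2\geq 1/n$ for $j\in N(i)$.

When we study the step from $Z_{t-1}$ to $Z_t$, we hold $a_1,\dots,a_{t-1}$ fixed and write $N:=N(t)$. Let $r_t$ be the number of indices $i\geq t$ in the block of $t$. For $1\leq d\leq r_t$ define
\[ F_d(u_1,\dots,u_d):=\det(a_1,\dots,a_{t-1},u_1,\dots,u_d,a_{t+d},\dots,a_n). \]
We regard $F_d$ as an alternating multilinear map on $\C^N$. Its values lie in the Hilbert space of square integrable functions of $a_{t+d},\dots,a_n$, whose norm we denote by $\|\cdot\|_2$. Applying \eqref{eq:row} to one row at a time gives
\begin{align}
Z_{t-1}&=\sum_{j_1,\dots,j_d\in N}w_{t,j_1}\cdots w_{t+d-1,j_d}\,\|F_d(e_{j_1},\dots,e_{j_d})\|_2^2,\label{eq:before}\\
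Z_{t}&=\sum_{j_2,\dots,j_d\in N}w_{t+1,j_2}\cdots w_{t+d-1,j_d}\,\|F_d(a_t,e_{j_2},\dots,e_{j_d})\|_2^2.\label{eq:after}
\end{align}
For the linear map $L:=F_1$ these identities read
\begin{equation}\label{eq:L}
Z_{t-1}=\sum_{j\in N}w_{tj}\|L(e_j)\|_2^2,\qquad
Z_t=\Big\|-zL(e_t)+\sigma\sum_{j\in N}\xi_{tj}L(e_j)\Big\|_2^2 .
\end{equation}

The goal is to show that $Z_n=e^{o(n)}Z_0$ with high probability. In Section \ref{sec:smallest} we show that no ratio $Z_t/Z_{t-1}$ falls below $e^{-C\log^2n}$. In Section \ref{sec:typical} we show that, on average, only $O_\eps(\log b)$ ratios in each block fall below $1-\eps$. In Section \ref{sec:proof} we evaluate $Z_0$ by counting permutations and deduce Theorem \ref{thm:main}. Two standard lemmas are proved in the appendix.

\section{Smallest ratio}\label{sec:smallest}

In this section we prove a crude bound that holds at all steps at once.

\begin{thm}\label{thm:smallest}
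There is a constant $C$ such that, with probability $1-o(1)$,
\[ Z_t\geq e^{-C\log^2n}Z_{t-1}\qquad\text{for all } t\in[n]. \]
\end{thm}

\begin{rem}
If $\xi$ has a bounded density on $\R$ or $\C$, this is immediate. In \eqref{eq:L}, choose $j$ to maximize $\|L(e_j)\|_2$ and condition on the other entries of row $t$. This gives $\Pb(Z_t<\sigma^2n^{-4}Z_{t-1}/K)=O(n^{-2})$. The rest of the section is needed only because $\xi$ is arbitrary.
\end{rem}

We use the small ball estimate of Lemma \ref{lem:smallball}, and $q\in(0,1)$ denotes the constant in that lemma.

\subsection{Rows far from the end of a block}

When $d$ rows of the block remain, the next row has $d$ independent chances to keep $Z_t$ large. This is the device used in \cite{TVper} to maintain a large minor.

\begin{lem}\label{lem:early}
If $1\leq d\leq r_t$, then $\Pb\big(Z_t<\tfrac14(\sigma^2/K)^dZ_{t-1}\big)\leq q^d$.
\end{lem}

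\begin{proof}
Fix the first $t-1$ rows. Choose $j_1,\dots,j_d\in N$ so that $v:=F_d(e_{j_1},\dots,e_{j_d})$ has the largest possible norm. By \eqref{eq:before}, $Z_{t-1}\leq K^d\|v\|_2^2$. We may assume $v\neq0$, so that $J:=\{j_1,\dots,j_d\}$ has $d$ elements.

Condition also on the entries $\xi_{tl}$ with $l\notin J$. Since $F_d$ is alternating, for each $j\in J$ we have
\[ V_j:=F_d\big(a_t,(e_l)_{l\in J\setminus\{j\}}\big)=\pm\sigma\xi_{tj}v+(\text{a fixed vector}). \]
Thus the $d$ vectors $V_j$ are independent. By Lemma \ref{lem:smallball}, each has norm less than $\sigma\|v\|_2/2$ with probability at most $q$. If one of them has norm at least $\sigma\|v\|_2/2$, then \eqref{eq:after} gives
\[ Z_t\geq\tfrac14\sigma^{2d}\|v\|_2^2\geq\tfrac14(\sigma^2/K)^dZ_{t-1}.\qedhere \]
\end{proof}

\subsection{Null vectors and the last rows of a block}

For the remaining rows we follow the scheme of Koml\'os \cite{Komlos}: null vectors of the earlier rows are not sparse, so the Littlewood--Offord lemma applies. The first step is a crude form of the net argument for compressible vectors; see \cite{RV,JJLO}.

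Let $M_\ell$ be the submatrix of $X_z$ formed by the first $\lceil b/2\rceil$ rows of the block $I_\ell$ and the columns in $N=I_{\ell-1}\cup I_\ell\cup I_{\ell+1}$. Put $k:=\lfloor b/\log^2n\rfloor$. Call $I_\ell$ \emph{good} if every $u\in\C^N$ with $M_\ell u=0$ and $\|u\|_\infty=1$ has at least $k$ coordinates of modulus at least $n^{-3}$.

\begin{lem}\label{lem:good}
With probability $1-o(1)$, all blocks are good.
\end{lem}

\begin{proof}
The expected squared Hilbert--Schmidt norm of $M_\ell$ is at most $Kb$, so $\Pb(\|M_\ell\|>n)\leq Kb/n^2$. Suppose that $\|M_\ell\|\leq n$ and that $u$ shows that $I_\ell$ is not good. After multiplying $u$ by a phase, one of its coordinates equals $1$. Round the real and imaginary parts of all coordinates toward zero, to points of $n^{-3}\Z$. The resulting vector $u'$ has at most $k$ nonzero coordinates, one of which equals $1$, and
\[ \|M_\ell u'\|=\|M_\ell(u'-u)\|\leq n\cdot\sqrt{2n}\,n^{-3}<\sigma/2. \]

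There are at most $n^k(2n^3+1)^{2k}\leq n^{8k}$ possibilities for $u'$. For each of them, the coordinates of $M_\ell u'$ are independent, and by Lemma \ref{lem:smallball} each has modulus less than $\sigma/2$ with probability at most $q$. So the probability that some block is not good is at most
\[ m\big(Kb/n^2+n^{8k}q^{b/2}\big). \]
This is $o(1)$, because $k\log n=o(b)$ and $\log m=o(b)$.
\end{proof}

\begin{lem}\label{lem:late}
Let $t\in I_\ell$ with $r_t\leq b/2$. Then
\[ \Pb\big(I_\ell\text{ is good and }Z_t<Z_{t-1}/(4Kn^7)\big)\leq C/\sqrt k. \]
\end{lem}

\begin{proof}
Fix the first $t-1$ rows. They determine $M_\ell$, and we assume that $I_\ell$ is good. Let $\rho:=\max_{j\in N}\|L(e_j)\|_2$, attained at $j_0$. By \eqref{eq:L}, $Z_{t-1}\leq K\rho^2$, so we may assume $\rho>0$. Define $u\in\C^N$ by
\[ u_j:=\rho^{-2}\langle L(e_j),L(e_{j_0})\rangle . \]
Then $u_{j_0}=1$ and $|u_j|\leq\|L(e_j)\|_2/\rho\leq 1$. Each row $a_i$ of $M_\ell$ satisfies $L(a_i)=0$, since a determinant with a repeated row vanishes. Hence $M_\ell u=0$.

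As $I_\ell$ is good, at least $k$ indices $j\in N$ have $\|L(e_j)\|_2\geq\rho n^{-3}$. By \eqref{eq:L} and Lemma \ref{lem:smallball}, outside an event of probability $C/\sqrt k$,
\[ Z_t\geq\tfrac14\sigma^2\rho^2n^{-6}\geq Z_{t-1}/(4Kn^7).\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:smallest}}

\begin{proof}[Proof of Theorem \ref{thm:smallest}]
Let $d:=\lceil 2\log n/\log(1/q)\rceil$, so that $q^d\leq n^{-2}$ and $d\leq b/2$. Apply Lemma \ref{lem:early} to the rows with $r_t\geq d$. Apply Lemmas \ref{lem:good} and \ref{lem:late} to the other rows, of which there are at most $md$. Both factors $\frac14(\sigma^2/K)^d$ and $1/(4Kn^7)$ are at least $e^{-C\log^2n}$. The total probability of failure is at most
\[ nq^d+o(1)+\frac{Cmd}{\sqrt k}=o(1)+O\Big(\frac{n\log^2n}{b^{3/2}}\Big), \]
which tends to zero because $b\geq n^{2/3}\log^2n$.
\end{proof}

\section{Typical ratio}\label{sec:typical}

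For a dense complex Gaussian matrix and $z=0$, the ratio $Z_t/Z_{t-1}$ is the average of $n-t+1$ independent standard exponential variables. So it is close to $1$ as long as many rows remain. In this section we prove the lower tail version of this fact for our model.

\begin{thm}\label{thm:typical}
For every $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\eps$ and the law of $\xi$, such that for all $t\in[n]$,
\[ \Pb\big(Z_t<(1-\eps)Z_{t-1}\big)\leq C_\eps/r_t . \]
\end{thm}

By \eqref{eq:L}, $Z_t$ is a quadratic function of row $t$ with conditional mean $Z_{t-1}$. To apply Chebyshev's inequality, we need to know that $L$ is not dominated by a single direction. This comes from the following property of alternating maps. It is the Pauli bound on the one-particle density matrix of a system of fermions; see \cite{Coleman}.

\begin{lem}\label{lem:pauli}
Let $G$ be an alternating $s$-linear map from $\C^N$ to a Hilbert space, and let $y_1,\dots,y_s$ be independent copies of $x_t$. Then for every unit vector $u\in\C^N$,
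\[ \sigma^2\,\E\|G(u,y_2,\dots,y_s)\|^2\leq\frac1s\,\E\|G(y_1,\dots,y_s)\|^2 . \]
\end{lem}

\begin{proof}
Extend $f_1:=u$ to an orthonormal basis $f_1,\dots,f_{3b}$ of $\C^N$. For a set $J\subset[3b]$ of size $s$, put $g_J:=\|G((f_j)_{j\in J})\|^2$. The covariance of $y_i$ is $\sigma^2$ times the identity on $\C^N$. So its coordinates in this basis are orthogonal in $L^2$, with second moment $\sigma^2$. Expanding, and using that $G$ is alternating, we get
\begin{align*}
\E\|G(y_1,\dots,y_s)\|^2&=\sigma^{2s}\,s!\sum_Jg_J,\\
\sigma^2\,\E\|G(u,y_2,\dots,y_s)\|^2&=\sigma^{2s}\,(s-1)!\sum_{J\ni1}g_J .
\end{align*}
Comparing the two lines proves the lemma.
\end{proof}

The hidden rows of a block are not identically distributed, because of the shift by $z$. We deal with this by expanding in the shift.

\begin{lem}\label{lem:flat}
There is a function $\theta\geq0$ of the first $t-1$ rows such that $\E\theta\leq1/r_t$ and
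\[ \sigma^2\|L(u)\|_2^2\leq\theta Z_{t-1}\qquad\text{for every unit vector }u\in\C^N. \]
\end{lem}

\begin{proof}
Let $r:=r_t$ and $R:=\{t,\dots,t+r-1\}$, and index the arguments of $F_r$ by $R$. For $S\subset R$, let $G_S$ be the alternating $|S|$-linear map obtained from $F_r$ by inserting $-ze_i$ in position $i$ for every $i\in R\setminus S$. Substituting $a_i=x_i-ze_i$ gives
\[ \det X_z=\sum_{S\subset R}G_S\big((x_i)_{i\in S}\big),\qquad
L(u)=\sum_{S\ni t}G_S\big(u,(x_i)_{i\in S\setminus\{t\}}\big). \]
In each sum the terms are orthogonal with respect to $\E_{t-1}$. Indeed, if $i\in S\setminus S'$, then the term for $S$ is linear in the centered vector $x_i$, while the term for $S'$ does not involve $x_i$.

Put $W_S:=\E_{t-1}|G_S((x_i)_{i\in S})|^2$. Orthogonality and Lemma \ref{lem:pauli} give
\[ Z_{t-1}=\sum_{S\subset R}W_S,\qquad \sigma^2\|L(u)\|_2^2\leq\sum_{S\ni t}\frac{W_S}{|S|}. \]
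For $i\in R$ define
\[ \theta_i:=\frac1{Z_{t-1}}\sum_{S\ni i}\frac{W_S}{|S|}, \]
with $\theta_i:=0$ if $Z_{t-1}=0$. Then $\theta:=\theta_t$ satisfies the required inequality, and $\sum_{i\in R}\theta_i\leq1$.

It remains to see that the $\theta_i$ have the same law. Conjugate $X$ by the transposition $\tau$ of $t$ and $i$. This preserves the law of $X$, because $t$ and $i$ lie in the same block. It only permutes entries within each of the first $t-1$ rows, so it does not affect the conditioning. It preserves $Z_{t-1}$ and turns $W_S$ into $W_{\tau(S)}$, so it turns $\theta_t$ into $\theta_i$. Therefore $\E\theta\leq1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Fix the first $t-1$ rows. We may assume $Z_{t-1}>0$. Put
\[ v_0:=-\frac{zL(e_t)}{\sqrt{Z_{t-1}}},\quad \xi_0:=1,\qquad
v_j:=\frac{\sigma L(e_j)}{\sqrt{Z_{t-1}}},\quad \xi_j:=\xi_{tj}\quad(j\in N). \]
Unless stated otherwise, indices run over $\{0\}\cup N$. By \eqref{eq:L},
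\[ \sum_j\|v_j\|_2^2=1,\qquad \frac{Z_t}{Z_{t-1}}=\Big\|\sum_j\xi_jv_j\Big\|_2^2 . \]
By Lemma \ref{lem:flat}, the operator $u\mapsto\sum_{j\in N}u_jv_j$ has norm at most $\sqrt\theta$. Applying its adjoint to each $v_l$ yields
\begin{equation}\label{eq:gram}
\sum_l\sum_{j\in N}|\langle v_j,v_l\rangle|^2\leq\theta\sum_l\|v_l\|_2^2=\theta .
\end{equation}

Choose $B\geq1$ with $\E\min(|\xi|^2,B)\geq1-\eps/2$. Then
\[ \frac{Z_t}{Z_{t-1}}\geq Y:=\sum_j\min(|\xi_j|^2,B)\|v_j\|_2^2
+2\operatorname{Re}\sum_{l<j}\xi_j\overline{\xi_l}\,\langle v_j,v_l\rangle . \]
The first term has mean at least $1-\eps/2$. By \eqref{eq:gram}, its variance is at most $B^2\sum_{j\in N}\|v_j\|_2^4\leq B^2\theta$. The products $\xi_j\overline{\xi_l}$ with $l<j$ are centered. They are also orthonormal, since for two distinct pairs some nonzero index occurs in exactly one of them. So the second term has mean zero and, by \eqref{eq:gram}, variance at most $4\theta$. Chebyshev's inequality now gives
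\[ \Pb_{t-1}(Y<1-\eps)\leq4(B+2)^2\eps^{-2}\theta . \]
Taking expectations and using $\E\theta\leq1/r_t$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Second moment of the determinant}

The average of $\log|\lambda-z|$ over the circle $|\lambda|^2=s$ is $\frac12\log\max(s,|z|^2)$. Hence the logarithmic potential of $\mu_{\mathrm{circ}}$ is
\[ \Phi(z):=\int\log|\lambda-z|\,d\mu_{\mathrm{circ}}(\lambda)=\frac12\int_0^1\log\max(s,|z|^2)\,ds . \]
The following limit is proved in \cite{HS} for general doubly stochastic profiles, using Gurvits' inequality and a Gaussian comparison. For the block model a direct count suffices.

\begin{prop}\label{prop:moment}
We have $Z_0>0$ and $\frac1n\log Z_0\to2\Phi(z)$.
\end{prop}

\begin{proof}
Applying \eqref{eq:row} to every row gives $Z_0=\sum_\pi\prod_iw_{i\pi(i)}$, a sum over the permutations of $[n]$. Expanding the weights, we obtain
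\[ Z_0=\sum_{S\subset[n]}|z|^{2(n-|S|)}(3b)^{-|S|}P(S), \]
where $0^0=1$ and $P(S)$ counts the permutations $\pi$ of $S$ with $\pi(i)\in N(i)$ for all $i\in S$. Let $s_\ell:=|S\cap I_\ell|$. To specify such a permutation, first send each $i\in S$ to one of three blocks, in such a way that $I_\ell$ receives $s_\ell$ elements. Then match those elements with $S\cap I_\ell$. Hence
\[ P(S)\leq\prod_{\ell=1}^m3^{s_\ell}s_\ell! . \]

For a lower bound, suppose that all $s_\ell$ equal $s$. There are at most $(b+1)^2$ triples $(s_-,s_0,s_+)$ of nonnegative integers with sum $s$, so one of them has multinomial coefficient at least $3^s/(b+1)^2$. From every block, send $s_-$ elements to the previous block and $s_+$ to the next, and keep $s_0$. By periodicity, every block receives exactly $s$ elements. Hence
\[ P(S)\geq\big(3^ss!/(b+1)^2\big)^m . \]

For $0\leq s\leq b$ put
\[ c_s:=\binom bs|z|^{2(b-s)}\frac{s!}{b^s}=|z|^{2(b-s)}\prod_{l=b-s+1}^b\frac lb . \]
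Summing the two bounds over $S$ gives
\[ (b+1)^{-2}\max_sc_s\leq Z_0^{1/m}\leq\sum_sc_s\leq(b+1)\max_sc_s . \]
Since $\max_sc_s=\prod_{l=1}^b\max(l/b,|z|^2)>0$, we conclude that
\[ \frac1n\log Z_0=\frac1b\sum_{l=1}^b\log\max(l/b,|z|^2)+O\Big(\frac{\log b}b\Big). \]
The main term is a Riemann sum of a monotone integrable function, and it converges to $2\Phi(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $z\in\C$ and $\eps\in(0,1)$. Let $T$ be the number of $t\in[n]$ with $Z_t<(1-\eps)Z_{t-1}$. In each block, $r_t$ takes each of the values $1,\dots,b$ once. So Theorem \ref{thm:typical} gives
\[ \E T\leq C_\eps m(1+\log b)=o(n/\log^2n). \]
On the event of Theorem \ref{thm:smallest}, all $Z_t$ are positive, and multiplying the ratios gives
\[ \frac1n\log\frac{Z_n}{Z_0}\geq\log(1-\eps)-\frac{CT\log^2n}{n}. \]
The last term tends to zero in probability. In the other direction, $\E Z_n=Z_0$, so $\Pb(Z_n>nZ_0)\leq1/n$. As $\eps$ is arbitrary, $\frac1n\log(Z_n/Z_0)\to0$ in probability. By Proposition \ref{prop:moment},
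\[ \frac1n\log|\det X_z|=\frac1{2n}\log Z_n\longrightarrow\Phi(z) \]
in probability, for every $z\in\C$. Since $\E\sum_{i,j}|X_{ij}|^2=n$, the theorem follows from Lemma \ref{lem:potential}.
\end{proof}

\appendix
\section{Auxiliary tools}

\begin{result}[Littlewood--Offord lemma; Kleitman \cite{Kleitman}]\label{res:kleitman}
Let $y_1,\dots,y_s$ be vectors of norm at least $1$ in a Hilbert space, and let $\epsilon_1,\dots,\epsilon_s$ be independent uniform signs. For every open ball of radius $1$, the probability that $\sum_j\epsilon_jy_j$ lies in the ball is at most
\[ 2^{-s}\binom{s}{\lfloor s/2\rfloor}\leq(1+s)^{-1/2}. \]
\end{result}

We pass from signs to a general atom variable in the usual way, as in the Kolmogorov--Rogozin inequality \cite{Rogozin}.

\begin{lem}\label{lem:smallball}
Let $\xi_1,\dots,\xi_h$ be iid copies of a complex random variable $\xi$ with unit variance. Let $v_0,v_1,\dots,v_h$ be vectors in a complex Hilbert space, and suppose that at least $k\geq1$ of $v_1,\dots,v_h$ have norm at least $\rho>0$. Then
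\[ \Pb\Big(\Big\|v_0+\sum_{j=1}^h\xi_jv_j\Big\|<\frac\rho2\Big)\leq\min\Big(q,\frac C{\sqrt k}\Big), \]
where $q\in(0,1)$ and $C$ depend only on the law of $\xi$.
\end{lem}

\begin{proof}
Say that $v_1,\dots,v_k$ have norm at least $\rho$. Take independent copies $\xi_j',\xi_j''$ of $\xi$ and independent uniform signs $\epsilon_j$. We may realize $\xi_j$ as
\[ \xi_j=\tfrac12(\xi_j'+\xi_j'')+\tfrac12\epsilon_j(\xi_j'-\xi_j''). \]
Since $\E|\xi_1'-\xi_1''|^2=2$, we have $p:=\Pb(|\xi_1'-\xi_1''|\geq1)>0$. The number $s$ of indices $j\leq k$ with $|\xi_j'-\xi_j''|\geq1$ is binomial with parameters $k$ and $p$.

Condition on everything except the signs at these $s$ indices. These signs multiply vectors of norm at least $\rho/2$. By Result \ref{res:kleitman}, the probability in question is therefore at most $\E(1+s)^{-1/2}$. Since $\Pb(s\geq1)\geq p$, this is at most $q:=1-p+p/\sqrt2$. It is also at most
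\[ \Big(\E\frac1{1+s}\Big)^{1/2}=\Big(\frac{1-(1-p)^{k+1}}{p(k+1)}\Big)^{1/2}\leq\frac1{\sqrt{pk}}.\qedhere \]
\end{proof}

The last lemma is the standard passage from logarithmic potentials to measures; compare \cite[Theorem 2.1]{TVK}.

\begin{lem}\label{lem:potential}
Let $A=A_n$ be random $n\times n$ matrices with $\E\sum_{i,j}|A_{ij}|^2=O(n)$. Suppose that $\Phi_n(z):=\frac1n\log|\det(A-zI)|$ converges in probability to $\Phi(z)$ for every $z\in\C$. Then $\mu_A\to\mu_{\mathrm{circ}}$ weakly in probability.
\end{lem}

\begin{proof}
Let $f$ be a smooth function with compact support in a disk $D$. For all $\lambda\in\C$ we have $\int_D\log^2|\lambda-z|\,d^2z\leq C_D(1+|\lambda|^2)$. The Cauchy--Schwarz inequality and Schur's inequality $\sum_i|\lambda_i(A)|^2\leq\sum_{i,j}|A_{ij}|^2$ therefore give
\[ \E\int_D\Phi_n(z)^2\,d^2z\leq C_D\Big(1+\frac1n\E\sum_{i,j}|A_{ij}|^2\Big), \]
which is bounded in $n$. So the $\Phi_n$ are uniformly integrable for the product of $\Pb$ and area measure on $D$. By the hypothesis and bounded convergence, they converge to $\Phi$ in measure on this product space, and hence in $L^1$. Since $\frac1{2\pi}\log|z|$ is the fundamental solution of the Laplacian,
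\[ \E\Big|\int f\,d\mu_A-\int f\,d\mu_{\mathrm{circ}}\Big|
=\frac1{2\pi}\E\Big|\int_D\Delta f\,(\Phi_n-\Phi)\,d^2z\Big|\longrightarrow0 . \]
Thus $\mu_A\to\mu_{\mathrm{circ}}$ vaguely in probability. The limit is a probability measure, so the convergence is weak.
\end{proof}

\end{document}
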